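\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{A Fluctuation-Dissipation Relation for Semiclassical Gravity without Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known relations between the noise and dissipation kernels of the Einstein-Langevin equation require a stationary or conformally stationary background and a vacuum or thermal state. We remove both requirements for a free real scalar field of any mass and curvature coupling. In the first part we express the two kernels through the two-point function. In the second we show that, on every globally hyperbolic spacetime, the noise kernel at timelike separation is an explicit quadratic functional of the dissipation kernel. The same functional serves for all Gaussian Hadamard states of zero mean, and no linear functional can do so. In the third part we treat Bianchi Type-I universes of arbitrarily large anisotropy. If the metric is shear-free or analytic during some interval of time, dissipation determines noise exactly at those pairs of events which have both a common past and a common future. A relation valid at all separations thus exists if and only if there are no horizons. The relation of Hu and Sinha and its thermal version are recovered as special cases.
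\end{abstract}

\section*{Outline and Summary}

\subsection*{Aim}

The backreaction of a quantum field on spacetime involves two kernels. The dissipation kernel $D$ gives the response of the mean stress tensor to a change of metric. The noise kernel $N$ gives the covariance of the stochastic source. In his Banff lectures \cite{Hu94}, Hu set the goal of relating the two in a general cosmological spacetime. Our aim is to find such a relation and its range of validity.

{\bf Equilibrium backgrounds} The idea goes back to Candelas and Sciama \cite{CS} and to Mottola \cite{Mot}. The main result of \cite{Hu94}, obtained with Sinha \cite{HS}, is a linear fluctuation-dissipation relation (FDR) for a conformal field in a Bianchi Type-I universe. It is derived to second order in the anisotropy, so its kernels are those of the conformal vacuum of an isotropic universe. Campos and Verdaguer \cite{CV} allowed inhomogeneous perturbations, and Campos and Hu \cite{CH} a thermal field. The most general result we know is that of Mart\'{\i}n and Verdaguer \cite{MV}, for equilibrium states on stationary and conformally stationary backgrounds; see also \cite{SCH,HV}. In each case a timelike symmetry supplies a frequency, and a temperature fixes the ratio of the kernels at that frequency.

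{\bf Away from equilibrium} Hsiang and Hu \cite{HH} found an FDR for the late-time state of an oscillator in a squeezed thermal field. Cho and Hu \cite{ChoHu} have treated non-Gaussian noise perturbatively in quantum Brownian motion. These relations concern a particle that relaxes to a steady state. They do not apply to the stress tensor in a strongly anisotropic universe, or around a collapsing star, where there is neither a frequency nor a temperature.

The relation found here needs neither. Gravity couples to the square of the field, so $D$ depends on the state, and we show that it carries all the information needed to compute $N$.

\subsection*{Results}

We consider one free real scalar field, of mass $m\ge0$ and curvature coupling $\xi$, on a prescribed smooth, connected, globally hyperbolic spacetime $M$ of dimension four. All states are Hadamard. A {\it Gaussian} state is a quasifree state of zero mean, pure or mixed. We say that $D$ {\it determines} $N$ on an open subset of $M\times M$ if any two Gaussian states with the same $D$ have the same $N$ on that subset.

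a) {\it General relation}~~There is an explicit quadratic functional $\Q$, depending only on the metric, $m$ and $\xi$, such that every Gaussian state obeys
\[
N=\Q[D]
\]
at all timelike separated pairs of points. It is given in Eq.~(\ref{FDR}). The formula extends to all of $M\times M$ if the chronological future or past of every point contains a Cauchy surface. In every analytic spacetime $D$ also determines $N$ on a neighborhood of the diagonal.

b) {\it Bianchi Type-I universes}~~Let the spatial sections be $\mathbb R^3$, and let the metric be shear-free or analytic during some time interval, however short. Nothing else is assumed about the scale factor or the anisotropy. Then $D$ determines $N$ on an open set if and only if every pair in that set has a common chronological past and a common chronological future.

c) {\it No linear relation}~~On no spacetime, and on no nonempty open set of pairs, is $N$ a state-independent linear or affine functional of $D$. This remains true if only pure Gaussian states are admitted.

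d) {\it Non-Gaussian states}~~Let $(m,\xi)\neq(0,0)$, and let $M$ be one of the spacetimes in which a) or b) covers all of $M\times M$. If $D$ is the dissipation kernel of a pure Gaussian state, then no other state, Gaussian or not, has that kernel. For any other dissipation kernel there is a real classical solution $u\ne0$, with stress tensor $T[u]$, such that each of the noise kernels
\[
\Q[D]+\mu\,T[u]\otimes T[u],\qquad \mu\ge-2,
\]
occurs together with $D$. Here $\Q[D]$ is the noise kernel of the Gaussian state with kernel $D$.

\subsection*{Plan of the Paper}

Part I defines the kernels and states the published theorems that we use. Part II derives a), c) and d). Part III derives b), recovers the relation of \cite{Hu94,HS}, and lists what remains open.

\bigskip
\centerline{\bf Part I}
\section{Concepts and Methods}

\subsection{The Field and its States}

We use signature $(-+++)$ and $\hbar=1$. Primed indices belong to the second point $y$. The causal and chronological future and past are $J^\pm$ and $I^\pm$, and $J=J^+\cup J^-$. The field obeys
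\begin{equation}
P\phi\equiv(-\Box+m^2+\xi R)\phi=0,\qquad [\phi(x),\phi(y)]=iE(x,y),
\end{equation}
where $E=G_{\rm adv}-G_{\rm ret}$ is supported on causally related pairs. The two-point function is
\begin{equation}
W(x,y)=\langle\phi(x)\phi(y)\rangle=H(x,y)+\tfrac i2E(x,y),
\end{equation}
with $H$ real and symmetric.

We recall some standard facts \cite{KW,Rad}. The Hadamard condition confines the wavefront set of $W$ to pairs of nonzero null covectors, the first in one fixed half of the light cone and the second in the other. Two Hadamard two-point functions differ by a smooth real symmetric solution of the field equation in each argument. Every Hadamard bisolution of positive type with antisymmetric part $iE/2$ is the two-point function of a Gaussian state. In particular $W+u\otimes u$ is one, for any smooth real solution $u$.

Pure Gaussian Hadamard states always exist \cite{FNW}. We fix one and mark its kernels with the subscript $0$. It serves only as a subtraction point. For any other state we write
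\begin{equation}
w=W-W_0 .
\end{equation}

\subsection{Noise and Dissipation Kernels}

The classical stress tensor is $T[u]=T(u,u)$, where
\begin{align}
T_{ab}(u,v)={}&\nabla_{(a}u\nabla_{b)}v-\tfrac12g_{ab}(\nabla^cu\nabla_cv+m^2uv)\nonumber\\
&+\xi(g_{ab}\Box-\nabla_a\nabla_b+G_{ab})(uv).\label{T}
\end{align}
Applying it at both points defines a symmetric bilinear differential operation $\B$ on kernels:
\begin{equation}
\B(u\otimes u',v\otimes v')_{abc'd'}(x,y)=T_{ab}(u,v)(x)\,T_{c'd'}(u',v')(y).
\end{equation}
The noise and dissipation kernels are the real and imaginary parts of the connected correlator of the renormalized stress tensor,
\begin{equation}
(N+iD)_{abc'd'}=\langle\hat T_{ab}(x)\hat T_{c'd'}(y)\rangle-\langle\hat T_{ab}(x)\rangle\langle\hat T_{c'd'}(y)\rangle .
\end{equation}

Up to a c-number, $\hat T$ is $T[\phi]$ normal ordered with respect to $W_0$. Wick's theorem for such products \cite{BFK} gives
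\[
\langle:\!T[\phi]\!:(x)\,:\!T[\phi]\!:(y)\rangle=2\B(W_0,W_0)+4\B(W_0,w)+(T\otimes T)w_4 .
\]
Here $w_4=\langle:\!\phi\phi\phi\phi\!:\rangle$, and $T\otimes T$ acts on its first two arguments at $x$ and its last two at $y$. Write
\[
w_4=w_{12}w_{34}+w_{13}w_{24}+w_{14}w_{23}+\kappa .
\]
The function $\kappa$ is the four-point function minus the three pairings of $W$. It is real and symmetric, it is smooth in every Hadamard state \cite{San}, and it vanishes in Gaussian states. The first pairing cancels against the product of the means, and the other two give $2\B(w,w)$. Hence
\begin{equation}
N+iD=2\B(W,W)+(T\otimes T)\kappa .\label{C}
\end{equation}
For $\kappa=0$ this is the familiar expression of \cite{PH}. Its imaginary and real parts are
\begin{align}
D&=D_0+2\B(E,w),\label{D}\\
N&=N_0+4\B(H_0,w)+2\B(w,w)+(T\otimes T)\kappa .\label{N}
\end{align}

Our task is to eliminate $w$ between these equations. One cannot simply divide (\ref{D}) by $E$. The operation $\B$ mixes derivatives of its two arguments, and $E$ vanishes at spacelike separation. For the field of \cite{Hu94} in an isotropic universe it vanishes at timelike separation too.

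When $m=\xi=0$, only $\nabla_a\nabla_{b'}w$ enters $\B$. We call this the {\it shift-symmetric} case.

\subsection{Three Theorems on Wave Equations}

{\bf T1. Singularities of the commutator} (\cite{DH}, Theorem 6.5.3; see \cite{Rad} for its application to spacetimes). Let $\Lambda$ be the set of $(x,k;y,k')$ such that $k\neq0$ is cotangent to a null geodesic through $x$ and $y$, and $-k'$ is its parallel transport to $y$. Then $E$ is a Lagrangian distribution of order $-3/2$ associated with $\Lambda$. Its principal symbol is elliptic at every point of $\Lambda$, including those over caustics.

We also use the basic rule of the symbol calculus (\cite{Hor}, Chapter 25). If $Q$ is a differential operator of order $r$ on $M\times M$, then $QE$ is a Lagrangian distribution of order $r-3/2$, whose principal symbol is that of $E$ times that of $Q$.

{\bf T2. Continuation from a curve} (\cite{BZ}; see also \cite{Bom}). Let a smooth solution of a linear equation with analytic coefficients vanish to infinite order on an analytic submanifold that has no characteristic conormal. Then it vanishes near that submanifold. This applies to $P$ and an analytic timelike curve, whose conormals are all spacelike.

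{\bf T3. Continuation across a timelike hypersurface.} Let the metric be analytic, or of Bianchi Type I with smooth time dependence. If a smooth solution of $Pu=0$ vanishes on one side of a smooth timelike hypersurface near a point, it vanishes near that point.

The analytic case is Holmgren's theorem. The Bianchi case follows from the theorem on partially analytic coefficients \cite{Tat,RZ}, in the form given in Sec.~1.2 of \cite{LL}. That theorem gives continuation across every noncharacteristic hypersurface for a second-order operator with real principal symbol, under two conditions: the coefficients are analytic in some of the variables, and the principal symbol is definite when the momenta dual to those variables vanish. Here the analytic variables are the three spatial coordinates.

\bigskip
\centerline{\bf Part II}
\section{Noise from Dissipation in a General Spacetime}

We recover $w$ from $D$ first on the light cone and then inside it. Reading an unknown function from a principal symbol is a standard device in inverse problems, and data on null cones have been used before to construct Hadamard states \cite{GW,JV}. The new point is that the dissipation kernel supplies such data. Secs.~2.1 and 2.2 apply to every state, Gaussian or not.

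\subsection{Dissipation on the Light Cone}

Since $w$ is smooth, $A\mapsto2\B(A,w)$ is a differential operator on $M\times M$ with smooth coefficients. Its order is $r=4$ if $\xi\ne0$ and $r=2$ if $\xi=0$. By (\ref{D}) it maps $E$ to $D-D_0$. So, by T1, the ratio of principal symbols
\begin{equation}
\rho_{abc'd'}=\frac{\operatorname{symb}(D-D_0)_{abc'd'}}{\operatorname{symb}E}\label{rho}
\end{equation}
is defined everywhere on $\Lambda$ and equals the principal symbol of this operator. The numerator is taken at order $r-3/2$, and we keep the part of the ratio that is homogeneous of degree $r$. Note that $\rho$ depends linearly on $D-D_0$.

{\it Nonminimal coupling.} The only term of (\ref{T}) with two derivatives on $u$ is $\xi v(g_{ab}\Box-\nabla_a\nabla_b)u$. For null $k$ its symbol is $\xi vk_ak_b$. Therefore
\begin{equation}
\rho_{abc'd'}=2\xi^2\,w(x,y)\,k_ak_bk'_{c'}k'_{d'} .
\end{equation}
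Contract with timelike vectors $t$ at $x$ and $t'$ at $y$. These are never orthogonal to a nonzero null covector, so
\begin{equation}
w(x,y)=\frac{\rho(t,t,t',t')}{2\xi^2(k\cdot t)^2(k'\cdot t')^2}\label{cone1}
\end{equation}
for every pair joined by a null geodesic.

In a convex normal neighborhood this has an elementary meaning. Let $\sigma$ be half the squared geodesic distance. Away from the diagonal $E=U\delta(\sigma)+V\theta(-\sigma)$ with $U\ne0$, and the most singular term of $D-D_0$ is
\[
2\xi^2\,w\,U\,\sigma_{;a}\sigma_{;b}\sigma_{;c'}\sigma_{;d'}\,\delta^{(4)}(\sigma),
\]
where $\delta^{(4)}$ is the fourth derivative. Eq.~(\ref{cone1}) reads off its coefficient.

{\it Minimal coupling.} Now $T_{ab}(u,v)$ is of first order in $u$, with symbol
\[
i\big(k_{(a}\nabla_{b)}v-\tfrac12g_{ab}\,k\cdot\nabla v\big).
\]
Trace reversal turns this into $ik_{(a}\nabla_{b)}v$. Let $\bar\rho$ be $\rho$ with its trace reversed at both points. Then
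\begin{equation}
t^at'^{b'}\nabla_a\nabla_{b'}w(x,y)=-\frac{\bar\rho(t,t,t',t')}{2(k\cdot t)(k'\cdot t')}.\label{cone2}
\end{equation}
Timelike vectors span the tangent space, so this gives all of $\nabla_a\nabla_{b'}w$ on the light cone.

\subsection{The Interior of the Cone}

Let $u$ be a smooth solution, $f$ a test function, and $\psi=G_{\rm adv}f$. Then $uf=\nabla_a(\psi\nabla^au-u\nabla^a\psi)$. The set $J^+(y)\cap\supp\psi$ is compact. The boundary $\partial J^+(y)$ is achronal and is a Lipschitz hypersurface. Gauss's theorem therefore gives Kirchhoff's formula (cf.\ \cite{Fri}),
\begin{equation}
\int_{J^+(y)}uf\,dV=\int_{\partial J^+(y)}(\psi\nabla^au-u\nabla^a\psi)\,dS_a ,\label{Kir}
\end{equation}
where $dS_a$ is the outward conormal surface element.

The right side involves only the values of $u$ on the cone. Indeed, each point $z\neq y$ of $\partial J^+(y)$ is joined to $y$ by a null geodesic lying in $\partial J^+(y)$. At almost every $z$ there is a tangent plane. This plane contains the direction of the geodesic and, by achronality, no timelike direction. It is therefore null, and $dS_a\nabla^a$ differentiates along the geodesic. The same argument applies to $J^-(y)$, with $G_{\rm ret}$ in place of $G_{\rm adv}$.

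There are three cases.

1) $\xi\ne0$. Take $u=w(\cdot,y)$ and insert (\ref{cone1}) into (\ref{Kir}). This gives $w(x,y)$ for all $x\in I^\pm(y)$, and by continuity on $J(y)$.

2) $\xi=0$, $m>0$. Take $u=e^{b'}\nabla_{b'}w(\cdot,y)$, with $e$ any vector at $y$. Eq.~(\ref{cone2}) gives $\nabla u$ on the cone. Integrating it along the generators gives $u-u(y)$ there. Differentiating it along the generators at $y$ gives the Hessian of $u$ at $y$, because null vectors span the tangent space. This fixes $u(y)=m^{-2}\Box u(y)$. Eq.~(\ref{Kir}) now gives $\nabla_{b'}w$ on the open set of timelike pairs, and there $w=m^{-2}\nabla^{b'}\nabla_{b'}w$.

3) $\xi=m=0$. With the same $u$, the function $u-u(y)$ is itself a solution and is known on the cone. Eq.~(\ref{Kir}) gives it inside the cone. Hence it gives $\nabla_a\nabla_{b'}w$, which is all that $\B$ requires.

Every step is linear and uses only the metric, $m$ and $\xi$. Calling the composite operation $\K$, we have
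\begin{equation}
w=\K[D-D_0]\quad\hbox{at timelike separation}.\label{K}
\end{equation}
In the shift-symmetric case this is understood as an equation for $\nabla_a\nabla_{b'}w$.

\subsection{Langevin Equation and Fluctuation-Dissipation Relation}

Substituting (\ref{K}) into (\ref{N}), with $\kappa=0$, we obtain
\begin{equation}
\boxed{\begin{aligned}
N=\Q[D]\equiv N_0&+4\B\big(H_0,\K[D-D_0]\big)\\
&+2\B\big(\K[D-D_0],\K[D-D_0]\big).
\end{aligned}}\label{FDR}
\end{equation}
This is an identity of distributions on the open set of timelike pairs, valid for every Gaussian state. It proves the first statement of result a).

The subtraction point drops out. The right side of (\ref{FDR}) is the real part of $2\B$ evaluated on two copies of $W_0+\K[D-D_0]$. For a second reference state, (\ref{K}) gives $\K[D_1-D_0]=W_1-W_0$, so this combination is unchanged. The relation is also local: for $x\in I^+(y)$, only the values of $D$ near $(J^+(y)\cap J^-(x))\times\{y\}$ enter $N$ near $(x,y)$.

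Suppose now that the metric and the state solve the semiclassical Einstein equation. In our normalization, the Einstein-Langevin equation for a perturbation $\delta g$ \cite{MV,HV} reads
\begin{equation}
(L\,\delta g)_{ab}(x)+\int_{J^-(x)}D_{ab}{}^{c'd'}(x,y)\,\delta g_{c'd'}(y)\,dV_y=\zeta_{ab}(x),
\qquad\langle\zeta\otimes\zeta\rangle=N .
\end{equation}
Here $L$ collects the local terms, and the integral is renormalized at $y=x$. By (\ref{FDR}), the memory kernel on the left fixes the correlations of the source on the right. No temperature or occupation number has to be supplied.

For minimal coupling there is also a pointwise form, with no subtraction. Contract the kernels twice with a null vector $\ell$ at $x$ and twice with a null vector $\ell'$ at $y$. Let $h$ and $\varepsilon$ be the results of applying $(\ell\cdot\nabla)(\ell'\cdot\nabla')$ to $H$ and $E$. Away from pairs joined by a null geodesic, (\ref{C}) gives $N=2h^2-\varepsilon^2/2$ and $D=2h\varepsilon$. Thus
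\begin{equation}
2ZN=D^2-Z^2,\qquad Z=\varepsilon^2,
\end{equation}
where $Z$ is independent of the state. This form fixes these components of $N$ wherever $Z\ne0$. Eq.~(\ref{FDR}) has no such restriction.

\subsection{Spacelike Separations}

{\it Closed universes.} Suppose that for every $y$ one of the sets $I^\pm(y)$ contains a Cauchy surface. Eq.~(\ref{K}) gives the solution $w(\cdot,y)$ near that surface, and Cauchy evolution gives it everywhere. In the shift-symmetric case one evolves the solution $u-u(y)$ of Sec.~2.2. With this further linear step included in $\K$, Eq.~(\ref{FDR}) holds on all of $M\times M$.

{\it Continuation.} Otherwise we argue by uniqueness. Take two states with the same $D$, and let $\Delta$ be the difference of their two-point functions. Define
\begin{equation}
u_y=\Delta(\cdot,y).
\end{equation}
In the shift-symmetric case let $u_y$ stand instead for any of the solutions $e^{b'}\nabla_{b'}\Delta(\cdot,y)$, with its value at $y$ subtracted. By Sec.~2.2,
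\begin{equation}
u_y=0\quad\hbox{on }J(y).\label{zero}
\end{equation}
If $u_y(x)=0$ on an open set of pairs and both states are Gaussian, then (\ref{N}) shows that their noise kernels agree on that set.

We need the classical sweeping argument of John \cite{John}, which also underlies the timelike tube theorem \cite{Bor,SW}:

\smallskip
{\it Assume the metric is as in T3. Let $\gamma_p$, $0\le p\le1$, be a smooth family of timelike curves with common endpoints. A smooth solution $u$ that vanishes near $\gamma_0$ vanishes near $\gamma_1$.}
\smallskip

To see this, surround each $\gamma_p$ by the closed tube of normal geodesic radius $\epsilon$. By compactness one $\epsilon$ can be chosen so that all the tubes are embedded with timelike sides, and so that all the end caps and the whole tube at $p=0$ miss $\supp u$. Suppose some tube meets $\supp u$, and take the first one that does. Each of its interior points belongs to an earlier tube, so $u=0$ in its interior. The point of contact lies on its timelike side. This contradicts T3.

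Eq.~(\ref{zero}) alone does not start the argument, because $J(y)$ narrows to a point at $y$. However, $u_y$ vanishes to infinite order on each timelike curve through $y$. If the metric is analytic, T2 applied to an analytic timelike segment gives $u_y=0$ near $y$. Then $u_y$ vanishes near every timelike curve through $y$.

It follows that in an analytic spacetime $D$ determines $N$ at $(x,y)$ whenever $x$ and $y$ are interior points of two timelike curves that can be deformed into one another as above. These pairs form an open set containing the diagonal. This completes result a).

\subsection{Why the Relation Cannot be Linear}

Fix points $x$ and $y$. A solution $v$ with $v(x)=0$ and timelike gradient $p$ at $x$ has
\[
T_{ab}[v](x)=(1-2\xi)p_ap_b+(2\xi-\tfrac12)g_{ab}\,p^2,
\]
which is nonzero for every $\xi$. Choose such a solution with compactly supported Cauchy data, and another one for $y$. A generic linear combination $v$ of the two has $T[v]\neq0$ at both points.

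This $v$ is $Ef$ for some real test function $f$, and $W_0(f,f)>0$ because $Ef\ne0$. After rescaling we may assume $W_0(f,f)=1$ and $v=Ef/\sqrt2$. The one-particle state $\phi(f)|0\rangle$ then has the smooth mode function
\[
W_0(\cdot,f)=(u+iv)/\sqrt2,
\]
with $u$ real. Squeezing this one mode produces pure Gaussian Hadamard states with
\begin{equation}
w=\tfrac12(\lambda-1)\,u\otimes u+\tfrac12(\lambda^{-1}-1)\,v\otimes v,\qquad\lambda>0 .
\end{equation}
By (\ref{D}), $D$ is a linear combination of $1$, $\lambda$ and $\lambda^{-1}$, and so is any affine functional of $D$. By (\ref{N}), $N$ contains the term $\frac12\lambda^{-2}\,T[v]\otimes T[v]$, which does not vanish at $(x,y)$. This proves result c). The linear relations of \cite{Hu94,MV} are consistent with it, since each refers to one equilibrium state.

\subsection{Non-Gaussian States}

For a general state, (\ref{N}) and (\ref{K}) give
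\begin{equation}
N=\Q[D]+(T\otimes T)\kappa ,
\end{equation}
so the correction to (\ref{FDR}) is always smooth. As an example, displace a Gaussian state by $\phi\to\phi+\alpha u$. Here $u$ is a smooth real solution, and $\alpha$ is an independent bounded random number with $\langle\alpha^2\rangle=1$. This adds $u\otimes u$ to $W$. Expanding the four-point function gives $\kappa=(\langle\alpha^4\rangle-3)u^{\otimes4}$, so
\begin{equation}
N=\Q[D]+(\langle\alpha^4\rangle-3)\,T[u]\otimes T[u].\label{disp}
\end{equation}
The choice $\alpha=1$ gives the FDR in the presence of a mean field $u$, such as an inflaton background.

Now take the setting of result d). There $D$ determines $W$ everywhere, by Sec.~2.4 or by Sec.~3.2 below; neither argument uses Gaussianity for this. Conversely, $W$ determines $D$ by (\ref{D}). Complete the complex test functions in the inner product $W(\bar f,f')$, and denote the image of $f$ by $[f]$. The Gaussian state with two-point function $W$ is pure if and only if the images of the {\it real} test functions are dense (\cite{KW}, Appendix A).

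{\it Dense case.} Here $W$ determines the state, a fact due to Kay \cite{Kay}. The argument is short. Given a real $f$, choose real $f_j$ with $[f_j]\to i[f]$, and put $g_j=f+if_j$. In any state with two-point function $W$ we have $\langle\phi(g_j)^*\phi(g_j)\rangle\to0$. Since $2\phi(f)=\phi(g_j)+\phi(g_j)^*$, the Schwarz inequality gives
\[
\langle\phi(f)A\rangle=\tfrac12\lim_j\langle[\phi(g_j),A]\rangle
\]
for any product $A$ of smeared fields. The commutator has lower degree than $A$. By induction all correlation functions are fixed by $W$.

{\it Non-dense case.} There is a unit vector $\Psi$ with ${\rm Im}\langle\Psi,[f]\rangle=0$ for all real $f$. Then $u(f)=\langle\Psi,[f]\rangle$ is a real distributional solution. It is nonzero, since the images of the complex test functions are dense. It obeys
\begin{equation}
|u(f)|^2\le W(\bar f,f)\label{dom}
\end{equation}
for all complex $f$. Take $f$ to be a localized plane wave. The Hadamard condition and (\ref{dom}) then confine the wavefront set of $u$ to one half of the light cone. Since $u$ is real, its wavefront set is symmetric under $k\to-k$. It is therefore empty, and $u$ is smooth.

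By (\ref{dom}), $W-u\otimes u$ is the two-point function of a Gaussian Hadamard state. Displacing that state by $\alpha u$ restores $W$, and hence $D$. Let $\alpha=\pm b$ with probability $1/(2b^2)$ each, and $\alpha=0$ otherwise. Then $\langle\alpha^4\rangle=b^2$ takes every value in $[1,\infty)$, and (\ref{disp}) proves result d).

For $\xi=0$ and $m>0$, the energy density of a nonzero solution cannot vanish identically. In that case, therefore, a dissipation kernel fixes the noise among {\it all} states if and only if it belongs to a pure Gaussian state.

\bigskip
\centerline{\bf Part III}
\section{Bianchi Type-I Universe with Arbitrary Anisotropy}

We now return to the model of \cite{Hu94,HS}, without expanding in the anisotropy:
\begin{equation}
ds^2=a^2(\eta)\,(-d\eta^2+h_{ij}dx^idx^j),\qquad h=e^{2\beta(\eta)} .
\end{equation}
Here $\eta_-<\eta<\eta_+$ and $\bx\in\mathbb R^3$. The scale factor $a>0$ and the symmetric traceless matrix $\beta$ are smooth. The rescaled field $\chi=a\phi$ obeys
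\begin{equation}
\chi''-h^{ij}\partial_i\partial_j\chi+\mathcal V(\eta)\chi=0,\qquad
\mathcal V=a^2(m^2+\xi R)-a''/a .\label{chi}
\end{equation}
We assume that there is an open time interval $I$ on which either $\beta$ is constant or $a$ and $\beta$ are analytic. This covers all spatially flat Robertson-Walker universes, the Kasner solutions, and every history whose anisotropy is switched on at a finite time. The states need not be homogeneous.

\subsection{Horizons}

Let $\mathcal D$ be the open set of pairs with a common past and a common future:
\begin{equation}
\mathcal D=\{(x,y):\ I^+(x)\cap I^+(y)\ne\emptyset,\ \ I^-(x)\cap I^-(y)\ne\emptyset\}.
\end{equation}
For a spatial covector $n\ne0$, put $c_n=(h^{ij}n_in_j)^{1/2}$ and
\[
L^+(\eta,n)=\int_\eta^{\eta_+}c_n\,d\eta',\qquad L^-(\eta,n)=\int_{\eta_-}^\eta c_n\,d\eta' .
\]
These are the distances to the event horizon and the particle horizon in the direction $n$. They may be infinite. We claim that $(x,y)\in\mathcal D$ if and only if
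\begin{equation}
n\cdot(\bx-\by)<L^\pm(\eta_x,n)+L^\pm(\eta_y,n)\quad\hbox{for all $n\ne0$ and both signs}.\label{hor}
\end{equation}

Necessity follows because $|n\cdot d\bx/d\eta|<c_n$ along timelike curves. For sufficiency, let $S^+(\eta)$ be the set of displacements $\int\mathbf v\,d\eta'$, where $\mathbf v$ is smooth, has compact support in $(\eta,\eta_+)$, and obeys $h(\mathbf v,\mathbf v)<1$. This set is open, convex and symmetric about the origin. The supremum of $n$ on it is $L^+(\eta,n)$. By the separation theorem for convex sets, (\ref{hor}) implies
\[
\bx-\by\in S^+(\eta_x)+S^+(\eta_y).
\]
The same holds toward the past. Hence there are smooth timelike curves $\mathbf X_0(\eta)$ through $y$ and $\mathbf X_1(\eta)$ through $x$ which coincide at all sufficiently early and late times. This proves the claim.

By convexity, the curves
\begin{equation}
\mathbf X_p=(1-p)\mathbf X_0+p\mathbf X_1,\qquad0\le p\le1,\label{hom}
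\end{equation}
are all timelike. Restricted to a large compact time interval, they have common endpoints.

\subsection{Noise Within the Horizons}

Take two states with the same $D$, and define $\Delta$ and $u_y$ as in Sec.~2.4. We show that $u_y(x)=0$ on $\mathcal D$. By (\ref{zero}), (\ref{hom}) and the tube argument, this holds for a given $y$ as soon as $u_y$ vanishes near $y$.

{\it Points with $\eta_y\in I$.} If the metric is analytic on $I$, apply T2 to the comoving line through $y$.

If $\beta$ is constant on $I$, we use the classical method of spherical means. Choose coordinates with $h_{ij}=\delta_{ij}$ on $I$ and $\by=0$. Every spatial derivative $\partial^\alpha\chi$ of $\chi=au_y$ solves (\ref{chi}) and vanishes on the line $\bx=0$. Let $\psi(\eta,r)$ be $r$ times its mean over the sphere of radius $r$. Then
\[
\psi_{\eta\eta}-\psi_{rr}+\mathcal V\psi=0,\qquad\psi=\psi_r=0\ \hbox{ at }r=0 .
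\]
This equation is hyperbolic also with $r$ as the evolution variable. Hence $\psi=0$ for $r+|\eta-\eta_y|<\delta$, where $\delta$ depends only on the distance from $\eta_y$ to the ends of $I$.

Fix $\eta$ with $R_\eta=\delta-|\eta-\eta_y|>0$. Integrating by parts, we find
\[
\int\chi\;\partial^\alpha\big[g(|\bx|^2)\big]\,d^3x=0
\]
for every $\alpha$ and every smooth $g$ with compact support in $[0,R_\eta^2)$. The derivative equals $2^{|\alpha|}\bx^\alpha g^{(|\alpha|)}$, plus monomials of lower degree multiplied by derivatives of $g$. Each admissible $g$ is the derivative of another one. Induction on $|\alpha|$ therefore gives
\[
\int\chi\,\bx^\alpha g(|\bx|^2)\,d^3x=0
\]
for all $\alpha$ and $g$. Polynomials are dense, so $\chi=0$ for $|\bx|<R_\eta$. Thus $u_y$ vanishes near $y$.

In both cases we conclude that $u_y(x)=0$ for all $(x,y)\in\mathcal D$ with $\eta_y\in I$.

{\it Other points.} Let $\Sigma$ be a slice at a time in $I$, and let $S=J(y)\cap\Sigma$. This set is compact and convex. Causally related pairs belong to $\mathcal D$, and $\mathcal D$ is open. So there are neighborhoods $O$ of $y$ and $O'$ of $S$, with $O'$ connected and lying at times in $I$, such that $O\times O'\subset\mathcal D$.

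By the previous step, $\Delta=0$ on $O\times O'$. For $x\in O$, the value of the solution $\Delta(x,\cdot)$ at $y$ depends only on its Cauchy data near $S$, so it is zero. Thus $u_y=0$ near $y$.

In the shift-symmetric case, $\nabla_a\Delta(x,\cdot)$ is a solution which is constant on $O'$, and hence constant near $y$. So $\nabla_a\nabla_{b'}\Delta(x,y)=0$ for $x\in O$, and again $u_y=0$ near $y$.

We have shown that $D$ determines $N$ on $\mathcal D$.

\subsection{Noise Beyond the Horizons}

Take a pair outside $\mathcal D$. One of the inequalities (\ref{hor}) fails, and by time reversal we may suppose it is one with the upper sign. After an arbitrarily small displacement of $x$, the reverse inequality holds strictly. We construct two Gaussian states with the same $D$ whose noise kernels differ arbitrarily near this pair.

Put $z=n\cdot\bx+{\rm const}$ and $\tau=-L^+(\eta,n)$, so that $\tau$ ranges over an interval $(\tau_-,0)$. The strict inequality says that $z_x+\tau_x>z_y-\tau_y$. We can therefore choose the constant so that
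\[
x\in A_+,\qquad y\in A_-,\qquad A_\pm=\{\tau\pm z>0\}.
\]
A point of $A_+$ and a point of $A_-$ satisfy $z-z'>|\tau|+|\tau'|\ge|\tau-\tau'|$, so they are not causally related.

{\it A solution confined to $A_+$.} For $\chi=c_n^{-1/2}\psi(\tau,z)$, Eq.~(\ref{chi}) takes the form
\begin{equation}
\psi_{\tau\tau}-\psi_{zz}+q(\tau)\psi=0,\label{2d}
\end{equation}
with $q$ smooth on $(\tau_-,0)$. The function $s=\tau+z$ has null gradient, and $s_x>0$. We first find a solution $\psi_0$ which is supported in $s\ge s_x/2$ and jumps across $s=s_x$ near $x$.

Choose a point $(\tau_1,z_1)$ on the line $s=s_x$, as specified below. Let $\mathcal R$ be the Riemann function based there, that is, the smooth solution equal to $1$ on the two null lines through that point.

1) If $\tau_-$ is finite, take $\tau_1\in(\tau_-,\tau_x)$ with $\tau_1-\tau_-<s_x/4$, and set
\[
\psi_0={\rm sgn}(\tau-\tau_1)\,\theta(|\tau-\tau_1|-|z-z_1|)\,\mathcal R .
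\]
This is the solution with data $(0,2\delta(z-z_1))$ at $\tau_1$. On its support $s\ge s_x-2(\tau_1-\tau_-)>s_x/2$.

2) If $\tau_-=-\infty$, take $\tau_x<\tau_0<\tau_1<0$. Replace $q$ by a smooth function on $\mathbb R$ that agrees with it for $\tau\le\tau_0$, and use the Riemann function of the modified equation. The function
\[
\theta(z-z_1-|\tau-\tau_1|)\,\mathcal R
\]
is a multiple of the fundamental solution with $z$ as evolution variable. It solves (\ref{2d}) for $\tau<\tau_0$ and is supported in $s\ge s_x$. Define $\psi_0$ by continuing it from $\tau<\tau_0$ to later times with the original $q$. By causality its support stays in $s\ge s_x$.

In both cases $\psi_0=\theta(s-s_x)\mathcal R$ near $x$. Convolve $\psi_0$ in $z$ with $\epsilon^{-1}F'(z/\epsilon)$, where $F$ is a smooth step from $0$ to $1$ and $F'$ has compact support. For small $\epsilon$ this gives a smooth real solution $u$ of $Pu=0$, supported in $A_+$.

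Each derivative with respect to $s$ costs a factor $1/\epsilon$, and $\nabla s$ is null. At $\tau=\tau_x$ and $s=s_x+\epsilon r$, Eq.~(\ref{T}) therefore gives
\begin{equation}
\lim_{\epsilon\to0}\epsilon^2T_{ab}[u]=\frac{F'(r)^2-\xi\,(F^2)''(r)}{a^2c_n}\,\nabla_as\,\nabla_bs .
\end{equation}
The integral of the numerator over $r$ is $\int F'^2\,dr>0$. So for small $\epsilon$ we have $T[u]\ne0$ at a point as near to $x$ as we please. Reflecting $z$, we obtain in the same way a solution $v$ supported in $A_-$, with $T[v]\neq0$ at a point near $y$.

{\it The two states.} For $\lambda>0$ consider the Gaussian states with
\begin{equation}
W_1=W_0+\lambda(u+v)\otimes(u+v),\qquad W_2=W_0+\lambda(u\otimes u+v\otimes v).
\end{equation}
Their difference $\lambda(u\otimes v+v\otimes u)$ vanishes near the support of $E$. By (\ref{D}), $D_1=D_2$ on all of $M\times M$. On $A_+\times A_-$, however, (\ref{N}) gives
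\begin{equation}
N_1-N_2=4\lambda\,\B(H_0,u\otimes v)+2\lambda^2\,T[u]\otimes T[v].
\end{equation}
At the pair of points just found, this is unbounded as $\lambda\to\infty$. Together with Sec.~3.2, this proves result b).

In particular, $D$ determines $N$ everywhere if and only if all the horizon distances $L^\pm$ are infinite. This is so when $\eta$ ranges over the whole line and $\beta$ is bounded, however large the bound. If space is instead a torus, such a history satisfies the first condition of Sec.~2.4. The explicit formula (\ref{FDR}) then holds everywhere, and the interval $I$ is not needed.

For the flat de Sitter patch ($\eta<0$) and the radiation universe ($\eta>0$), the exact domain is
\[
|\bx-\by|<|\eta_x|+|\eta_y| .
\]

\subsection{Recovery of the Linear Relations}

Finally we specialize to the setting of \cite{Hu94}: a conformal field, $\beta=0$ in the background, and $\eta\in\mathbb R$. In place of the vacuum we allow a stationary isotropic Gaussian state, with occupation numbers $\nu(k)$ that decrease rapidly at large $k$. We subtract the conformal vacuum. For the field $\chi$, at time difference $\eta$ and distance $r$,
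\[
w(\eta,r)=\frac1{2\pi^2r}\int_0^\infty\nu(k)\cos k\eta\,\sin kr\,dk .
\]
The cone value (\ref{cone1}) is $w(r,r)=(4\pi^2r)^{-1}\int\nu\sin2kr\,dk$. So in this class $\K$ amounts to reading $\nu$ from $D$, and the relation can be written out frequency by frequency.

A small homogeneous anisotropy couples through $\beta^{ij}\partial_i\chi\partial_j\chi$. The angular average of the product of the traceless parts of $k_ik_j$ and $k_lk_m$ is $2k^4/15$ times the projector on symmetric traceless tensors. Omitting this projector, the kernels per unit volume are
\begin{equation}
N(\eta)+iD(\eta)=\frac1{30\pi^2}\int_0^\infty k^4\big[(1+\nu)e^{-ik\eta}+\nu e^{ik\eta}\big]^2dk .
\end{equation}
With $\omega=2k$, the imaginary part is
\begin{equation}
D(\eta)=-\int_0^\infty d(\omega)\sin\omega\eta\,d\omega,\qquad
d=(1+2\nu)\,d_0,\qquad d_0=\frac{\omega^4}{60(4\pi)^2}.
\end{equation}
Eliminating $\nu$ from the real part, we find
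\begin{equation}
N(\eta)=\int_0^\infty\left[\frac{d^2+d_0^2}{2d_0}\cos\omega\eta+\frac{d^2-d_0^2}{2d_0}\right]d\omega .\label{iso}
\end{equation}
The second term is static. It comes from fluctuations of the conserved occupation numbers.

In the vacuum $d=d_0$, and (\ref{iso}) gives $N=\int d_0\cos\omega\eta\,d\omega$. These are the kernels and the FDR of \cite{Hu94,HS}, with the same coefficient. At temperature $\Theta$ we have $d=d_0\coth(\omega/4\Theta)$, and
\[
\frac{d^2+d_0^2}{2d_0}=d\,\coth\frac{\omega}{2\Theta},
\]
which is the thermal relation of \cite{CH,MV} at nonzero frequency. The linear relations at different temperatures are thus restrictions of a single quadratic one.

\subsection{Related Problems}

1) {\it Continuation.} We do not know whether result b) remains true without the interval $I$. The counterexamples of Sec.~3.3 do not use it. Also, the argument of Sec.~3.2 proves uniqueness at spacelike separation but gives no closed formula there.

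2) {\it Minisuperspace.} Eq.~(\ref{FDR}) uses the response to inhomogeneous perturbations. We have not shown that the spatial integral of $D$ alone fixes the spatial integral of $N$ at finite anisotropy, as it does in (\ref{iso}).

3) {\it Self-consistent backgrounds.} The positive results hold in particular for solutions of the semiclassical Einstein equation. The counterexamples are states on a prescribed background, and they need not solve that equation.

4) {\it Other fields.} For $j$ independent copies of the field in the same Gaussian state, the total kernels obey $N=j\Q[D/j]$. If the copies are in different states, $D$ measures only the sum of their two-point functions, and more information is needed. Fields with spin and interacting fields are not treated here.

\end{document}
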